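# Frozen reaction fronts in three-dimensional and time-periodic flows: a burning-invariant-manifold classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reaction front propagating against a wind can come to rest. In steady two-dimensional flows, such frozen fronts are known to be composed of burning invariant manifolds attached to fixed points of the front-element dynamics. Our central result extends this description to steady three-dimensional flows. There, for almost every burning speed, a frozen front is a Lipschitz surface of some genus $g$. Each of its points originates at a fixed point, a closed orbit, a network of fixed points, or a set containing one of at most $g$ quasiminimal sets. Our second result removes the nondegeneracy assumptions of the earlier theory. For every steady three-dimensional or time-periodic two-dimensional flow, and almost every burning speed, frozen fronts are locally finite in number and attract exponentially. In steady flows and in time-periodic planar channels, a given reaction invades, is blown away, or freezes, again for almost every speed. No smoothness of the front is assumed. Examples show that a three-dimensional front can freeze with no fixed point at all.

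## I. Introduction: Frozen fronts beyond steady planar flows

An autocatalytic reaction spreads through a fluid as a thin front, which is carried by the flow and advances relative to it at a burning speed $v_0$. Its progress is organized by *burning invariant manifolds* (BIMs), one-way barriers that arise from the dynamics of individual front elements [1,2]. BIMs have also been observed in three-dimensional flows [3]. When a wind blows through an array of vortices, a front may stop altogether and hold its shape over a wide range of wind speeds [4].

Mahoney, Li, Boyer, Solomon, and Mitchell [5] explained the shape of these *frozen fronts* (FFs). In a steady planar flow, an FF is built from the cores of BIMs attached to burning fixed points (BFPs). Locke, Mahoney, and Mitchell [6] gave the analogous description of mode-locked fronts in time-periodic planar channels. Both analyses work with piecewise smooth curves and nondegenerate fixed points. Neither proves that the FFs of a general flow are finite in number, or that a reaction converges to one. We know of no corresponding result in three dimensions, where there is no stream function and motion along the front can be recurrent.

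Related objects occur in other fields. Steady planar cases have been analyzed as attainable sets of generic control systems [7] and as acoustic horizons [8]. Boundaries of invariant sets of differential inclusions are known to be traced backward by front elements [9]. For maps with bounded noise, such boundaries persist if they are assumed to be $C^2$ and normally hyperbolic [10]. Control sets vary continuously with the control range outside a countable set [11,12], although this gives no rate of attraction.

In this paper we classify the FFs of steady three-dimensional flows. We also prove that stability forces exponential attraction at almost every burning speed, for each given flow, however symmetric or degenerate it may be. The main tool is a Sard-type theorem for the least burning speed at which a point can be revisited. Its pattern, a quadratic estimate followed by a measure argument, is adapted from work on Aubry sets [13,14]. The treatment is entirely analytical.

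Section II recalls the front-element dynamics. Section III treats the stability and number of FFs, and Sec. IV their structure. Section V determines the long-time fate of a reaction, and Sec. VI gives examples. Four appendices supply the lemmas on front geometry (A), stability (B), exceptional speeds (C), and ordering along planar fronts (D).

## II. BIM review

The fluid fills $D=\mathbb R\times\mathbb T^{d-1}$, with $d=2$ or $3$. The coordinate $x$ runs along the channel, and the cross section is a flat torus. The velocity $\mathbf u(\mathbf r,t)$ is incompressible and has period one in $t$, so steady flows are included. We assume that $\mathbf u$ and its spatial derivatives up to order $d$ are continuous and bounded, and we put $M=\sup\|\nabla\mathbf u\|$ and $B=v_0+\sup|\mathbf u|$. We orient $x$ so that the net volume $\Phi$ carried toward $x=-\infty$ in one period is nonnegative.

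A *planar channel* $0\le y\le1$ with stress-free walls is included by reflecting the flow in the walls. Its burned regions are the mirror-symmetric subsets of $D$. A *rectangular duct* is included in the same way if the reflected flow is $C^3$.

In the sharp-front limit, the reaction spreads along *admissible paths*,

$$\dot{\mathbf r}=\mathbf u(\mathbf r,t)+v_0\,\mathbf a(t),\qquad|\mathbf a|\le1. \tag{1}$$

Let $P(S)$ be the set reached from $S$ in one period, and $P^{-1}(S)$ the set from which $S$ can be reached. We write $P_v$ when the speed is $v$. Each control $\mathbf a$ moves $D$ by a homeomorphism, and the controls form a convex, weakly compact set. Hence $P^{\pm1}$ preserve open, closed, and connected sets. They are also Lipschitz in the Hausdorff distance $d_H$. The closed $\eta$-neighborhood of $S$ is denoted $S^\eta$.

A front element $\zeta=(\mathbf r,\hat{\mathbf n})$ obeys

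$$\dot{\mathbf r}=\mathbf u+v_0\hat{\mathbf n},\qquad\dot{\mathbf p}=-(\nabla\mathbf u)^T\mathbf p,\qquad\hat{\mathbf n}=\mathbf p/|\mathbf p|. \tag{2}$$

Its period map is $f$, and we write $\zeta_k=f^k\zeta=(\mathbf r_k,\hat{\mathbf n}_k)$. A BFP is an equilibrium of the $(\mathbf r,\hat{\mathbf n})$ dynamics. The flow compresses the normal direction at the rate $\mu=-\hat{\mathbf n}\cdot(\nabla\mathbf u)\hat{\mathbf n}$, and the compression over one period is

$$\ell(\zeta)=\int_0^1\mu\,dt=\ln\frac{|\mathbf p(1)|}{|\mathbf p(0)|}. \tag{3}$$

Equation (2) preserves the form $\mathbf p\cdot d\mathbf r$, so $f$ multiplies the contact form $\hat{\mathbf n}\cdot d\mathbf r$ by $e^{-\ell}$. Consider a fixed point or closed orbit with total compression $\ell_*>0$. Its multipliers are $e^{-\ell_*}$ and $d-1$ pairs with product $e^{-\ell_*}$. At most $d-1$ of them therefore lie on or outside the unit circle.

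The center-unstable manifold theorem [15] then gives a $C^1$ local manifold of dimension at most $d-1$. It contains every element whose backward orbit stays in a certain open neighborhood, which we call the *chart* of the orbit. The *BIM* of the orbit is the union of the forward images of this manifold. For a hyperbolic orbit it is the usual unstable manifold, and for a sink it is the orbit itself.

## III. Frozen fronts: stability and finiteness

An *invariant domain* is a closed set $K\ne\emptyset,D$ with $P(K)=K$. We write $K_t$ for its periodic evolution and $F=\partial K$ for its front. The front is compact, with burned fluid downstream and fresh fluid upstream (Lemma 3).

We call $K$ and $F$ *frozen* if for every $\epsilon>0$ there is an $\eta>0$ with $P^n(K^\eta)\subset K^\epsilon$ for all $n\ge0$. The stability condition of Ref. [5] implies this one, since finitely many local distortions cover a neighborhood of $F$.

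A *generator* is a solution of Eq. (2), defined up to some final time, with $\mathbf r(t)\in\partial K_t$ throughout its past. Every point of $F$ is the endpoint of a generator (Lemma 4). Let $\Lambda$ be the set of elements at $t=0$ on generators. The *core* of a BIM is its intersection with $\Lambda$. The elements that remain on the front for all time form a nonempty compact invariant set $\mathcal A$, the *skeleton*.

For an $f$-invariant probability measure $m$ on $\mathcal A$, put $\bar\mu(m)=\int\ell\,dm$, and define

$$\mu_-(K)=\min_m\bar\mu(m). \tag{4}$$

The minimum is attained at an ergodic measure. Lemmas 5 and 6 show that this number controls the nonlinear stability of the front, corners included.

**Proposition 1.** *Let $K$ be an invariant domain, at any burning speed. If $\mu_-<0$, then $K$ is not frozen. If $\mu_->0$, then $K$ is frozen, and for each $0<\sigma<\mu_-$ there are $N$ and $\eta>0$ such that*

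$$d_H(P^NS,P^NS')\le e^{-\sigma N}d_H(S,S') \tag{5}$$

*for all closed $S,S'$ within Hausdorff distance $\eta$ of $K$. No rate larger than $\mu_-$ is possible.*

Equation (5) has two immediate consequences. First, a small uniform perturbation of $\mathbf u$ or $v_0$, even an aperiodic one, displaces the burned region by at most a constant times its size for all time. Second, in a steady flow the nearby sets $K_t$ are also fixed by $P$, so $K_t=K$.

There remains the neutral case $\mu_-=0$. Appendix C constructs a set $E$ of speeds, of Lebesgue measure zero, that accounts for it. If $v_0\notin E$, then for each $L$ there is an $\epsilon>0$ such that $|\bar\mu(m)|\ge\epsilon$ for every ergodic measure on every invariant front in $|x|\le L$.

By Proposition 1, the frozen fronts in this slab then have $\mu_-\ge\epsilon$. By Lemma 7, their domains are separated by a fixed Hausdorff distance. Since the closed subsets of the slab form a compact space, there are only finitely many such domains. Finally, all fronts that meet a given bounded region lie in a common slab (Lemma 3). We have shown the following.

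**Proposition 2.** *Let the flow be steady and three-dimensional, or time-periodic and two-dimensional. For every $v_0$ outside the null set $E$, every frozen domain has $\mu_->0$, and every bounded region meets only finitely many frozen fronts.*

## IV. Frozen fronts: structure

### A. Steady three-dimensional flows

Let $K$ be an invariant domain with $\mu_->0$ in a steady three-dimensional flow. We first show that $F$ is a surface.

On $F$ we have $|\mathbf u|\ge v_0$. Otherwise a path could remain at rest with speed to spare, and Lemma 1 would place its position in the interior of $K$. Near a point of $F$, choose flow-box coordinates $(\mathbf q,s)$ in which $\mathbf u=\partial_s$. All velocities close to $\partial_s$ are admissible, so $K$ contains a fixed forward cone at each of its points. Thus $K$ is locally of the form $s\ge\tau(\mathbf q)$ with $\tau$ Lipschitz.

The coordinates $\mathbf q$ have $C^3$ transition maps and make $F$ a closed orientable surface. Let $g$ be its genus, summed over components.

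Wherever $F$ has a tangent plane, the inner ball of Lemma 4 shows that its normal is the $\hat{\mathbf n}$ of the generator. The generator slides within $F$, so $\mathbf u\cdot\hat{\mathbf n}=-v_0$ there. The divergence theorem gives

$$\operatorname{area}(F)=\Phi/v_0, \tag{6}$$

which extends the length formula of Ref. [5].

Next consider the compact set $f^{-1}\Lambda$ of elements that survive for at least one more period. On this set $\hat{\mathbf n}$ is a Lipschitz function of position (Lemma 4). In the coordinates $\mathbf q$, the generator velocity is therefore a Lipschitz vector field on a compact subset of $F$, and its zeros are BFPs. Extend it to a Lipschitz field on all of $F$, using a partition of unity. By uniqueness of solutions, *the generators in the past are trajectories of a continuous flow on a closed surface.*

We may now use three classical facts about flows on a closed orientable surface of genus $g$ [16,17].

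1. A limit set that contains a closed orbit equals that orbit.
2. If a nonclosed trajectory lies in a limit set, and one of its own limit sets contains a nonfixed point, then it is recurrent.
3. The closures of nonclosed recurrent half-trajectories, called *quasiminimal sets*, number at most $g$.

Hence the backward limit set of a generator is a closed orbit, or contains a quasiminimal set, or consists of trajectories that accumulate only on BFPs. Each BFP or closed orbit on $F$ has positive compression, because $\mu_->0$. A generator that tends to one of them eventually stays in its chart, and so lies on its BIM.

To obtain a finite decomposition, suppose that $F$ carries finitely many BFPs and no *cycle*. By a cycle we mean a closed chain of nonconstant trajectories on the front, each running from a BFP to a BFP.

Let $\Omega$ be a backward limit set, or a Hausdorff limit of closed orbits, whose trajectories accumulate only on BFPs. We claim that $\Omega$ is a single BFP. If not, the approximating trajectories pass arbitrarily close to each BFP in $\Omega$ and then leave a fixed small neighborhood of it. A limit of their exit points lies on a trajectory in $\Omega$ that emanates from this BFP. Following such trajectories from one BFP to the next produces a cycle, which proves the claim.

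Now take closed orbits on $F$ whose periods tend to infinity, with Hausdorff limit $\Omega$, and fix a transversal arc $I$. Puncture $F$ at the ends of $I$. The closed orbits are disjoint simple curves, so they fall into finitely many isotopy classes on the punctured surface. All crossings of $I$ have the same sign, so the number of crossings per circuit is bounded. No trajectory in $\Omega$ can therefore cross a transversal infinitely often. These trajectories accumulate only on BFPs, and the claim shows that $\Omega$ is a single BFP.

It follows that the closed orbits not contained in the chart of a BFP have bounded periods. They form a compact family, which is covered by finitely many charts.

Finally, consider a rectangular duct with $\sup u_x<0$. Every streamline crosses $F$ exactly once, so the part of $F$ in the duct is a disk. Generators do not cross the walls, because an element on a wall coincides with its mirror image (Lemma 4). A disk supports no nonclosed recurrence. Collecting these facts gives our central result.

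**Proposition 3.** *In a steady three-dimensional flow, let $F$ be a frozen front with $\mu_->0$. For $v_0\notin E$ this includes every frozen front. Then $F$ is a closed Lipschitz surface of area $\Phi/v_0$ and of some genus $g$. Every point of $F$ lies on a generator whose backward limit set is one of the following:*

*(i) a BFP or a closed orbit, in which case the generator lies in the core of its BIM, of dimension at most two;*

*(ii) a larger set of BFPs and of trajectories that accumulate only on BFPs;*

*(iii) a set containing one of at most $g$ quasiminimal sets.*

*If $F$ has finitely many BFPs and no cycle, then (ii) does not occur, and finitely many BIM cores contain all generators of type (i). In a rectangular duct with $\sup u_x<0$, (iii) does not occur.*

### B. Time-periodic planar channels

In a planar channel, every generator converges backward to a fixed point of $f$ (Lemma 11). The fixed points on a front form a compact set. If $\mu_->0$, each has $\ell>0$, and finitely many of their charts cover the set. Every generator eventually stays in one of these charts, which gives the following.

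**Proposition 4.** *For every time-periodic flow in a planar channel and every $v_0\notin E$, each frozen front is the union of the projected cores of finitely many BIMs. These are curves or sinks, and each is attached to an orbit with the period of the flow.*

In a steady channel the stream function is monotone along generators [5], so these orbits are BFPs. Proposition 4 thus proves the BIM descriptions of Refs. [5,6], for channels and almost every speed, without assuming a piecewise smooth front or isolated fixed points.

## V. Frozen fronts: long-time behavior

Let the flow be steady, or time-periodic in a planar channel, and fix a closed initial burned region $S$. Let $K(v)$ be the set of accumulation points of $P_v^n(S)$ as $n\to\infty$. It satisfies $P_vK(v)=K(v)$ and increases with $v$.

We use the monotonicity argument of Refs. [11,12]. The distances from a countable dense set of points to $K(v)$ are monotone in $v$, so they are all continuous outside a countable set of speeds. Choose $v_0$ outside this set and outside $E$.

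Suppose that $K=K(v_0)$ is nonempty and that $\bigcup_nP^n(S)$ is not dense. By Lemma 3, all the sets $P^n(S)$ lie in some $x\le L$, and $K$ is an invariant domain.

*The domain $K$ is frozen.* For $v>v_0$, Lemma 1 shows that $K(v)$ contains a neighborhood of $K$, and hence all forward images of this neighborhood. If $K$ were not frozen, there would be an $\epsilon>0$ such that each such $K(v)$ contains a point at distance between $\epsilon$ and $\epsilon+B$ from $K$. These points lie in a bounded set, which contradicts continuity as $v\downarrow v_0$.

*The reaction converges to $K$.* Take $v<v_0$ close enough that $K(v)\ne\emptyset$. Let $\mathbf r_0\in\partial K(v)$, and follow its generator at speed $v$ backward. Two of its positions $\mathbf r_j,\mathbf r_k$, with $j<k$, are as close as we please. In a planar channel we may take $j=k-1$, by Lemma 11. Lemma 1 closes this segment into a loop through $\mathbf r_k$ at speed $(v+v_0)/2$.

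In the channel the loop lasts one period. In a steady flow it can be run slightly faster or slower at speed $v_0$. In either case, repeated circuits can take any sufficiently large integer time. Lemma 1 also shows that $\mathbf r_k$ is reached from $S$ at speed $v_0$. Therefore $\mathbf r_0\in P^n(S)$ for all large $n$.

The closed set $K'=\{\mathbf r:\operatorname{dist}(\mathbf r,P^nS)\to0\}$ thus contains $\partial K(v)$, and $P(K')\subset K'$. Lemma 3(c) gives $K(v)\subset K'$. Letting $v\uparrow v_0$, we obtain $K'=K$.

*The convergence is exponential.* Choose $L'$ so that $K$ contains $x\le-L'+2B$. By Lemma 1 and the convergence just proved, $P^n(S)$ contains the band $|x+L'|\le B$ for all large $n$. The sets $S_n=P^n(S)\cup\{x\le-L'\}$ then satisfy $S_{n+1}=P(S_n)$ and $d_H(S_n,K)\to0$. Equation (5) applies, and we have the following.

**Proposition 5.** *Let the flow be steady, or time-periodic in a planar channel, and fix the initial burned region. For almost every $v_0$, one of three things happens. The reaction sweeps over a dense subset of the fluid, or it eventually leaves every bounded set, or it converges to a frozen domain. In the last case the convergence is exponential on bounded sets, at any rate below $\mu_-$.*

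## VI. Theory: windy vortex chains and related flows

### A. The oscillating chain

We let the windy vortex chain of Ref. [5] oscillate laterally, with stream function

$$\Psi=\frac1\pi\sin\big(\pi[x-X(t)]\big)\sin(\pi y)-v_wy. \tag{7}$$

Here $u_x=\partial_y\Psi$, $u_y=-\partial_x\Psi$, and $X$ is smooth and periodic with $|\dot X|\le\beta$. We claim that FFs exist whenever

$$\beta+\max(v_w-1,0)\le v_0<v_w-\beta. \tag{8}$$

On the line $x=X(t)$ we have $u_x=-v_w$. The right inequality therefore shows that $P$ maps $H=\{x\le X(0)\}$ into its interior. Choose $x_0<0$ with $\sin\pi x_0=\min(v_w,1)$. By the left inequality, the periodic path $x=X(t)+x_0$, $y=0$ is admissible.

Hence $K=\bigcap_nP^n(H)$ is a nonempty invariant domain. It is frozen, because the sets $P^n(H)$ are forward invariant neighborhoods that shrink to it. For almost every $v_0$ in the range (8), the chain thus has finitely many FFs up to translation, each made of finitely many BIM cores.

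The exceptional set cannot be dropped. Take $X=0$ and $v_w=1+v_0$, which satisfies Eq. (8). Every admissible path then has $\dot x\le0$. Invariant measures on the skeleton are therefore supported where $\sin\pi x\cos\pi y=1$ and $\hat{\mathbf n}=\hat{\mathbf x}$, and there $\mu=0$. This front is frozen, but by Lemma 5 it does not attract exponentially.

### B. Frozen fronts without fixed points

Take $X=0$ and add a constant spanwise velocity $u_z=U>v_0$. If $K$ is a planar frozen domain, then $K\times\mathbb T$ is a frozen domain of the three-dimensional flow. Since $|\mathbf u|>v_0$ everywhere, this flow has no slow zone and no BFP. Each BFP on the planar front has become a closed orbit. The planar result of Ref. [5] therefore does not carry over verbatim.

Closed orbits do not suffice either. Let $\Gamma$ be a smooth, nonconstant periodic graph over $y$. Give it arclength $s$, unit tangent $\hat{\mathbf g}$, upstream normal $\hat{\mathbf n}$, and curvature $\kappa=\hat{\mathbf g}\cdot d\hat{\mathbf n}/ds$. For small $\epsilon>0$, set $w=1/(1-\epsilon\kappa)$ and require

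$$\mathbf u=w\,\hat{\mathbf g}-v_0\hat{\mathbf n}\quad\text{on }\Gamma. \tag{9}$$

This prescribes only the gradient of the stream function along $\Gamma$. It can be realized by a uniform wind of flux $v_0|\Gamma|$ plus a compactly supported flow.

The region behind $\Gamma$ is invariant, and $\Gamma$ is a closed generator. Incompressibility gives $\mu=\hat{\mathbf g}\cdot d\mathbf u/ds=w'-v_0\kappa$. Since $\oint\kappa\,ds=0$,

$$\oint\mu\,dt=\oint\frac{w'-v_0\kappa}{w}\,ds=\epsilon v_0\oint\kappa^2\,ds>0. \tag{10}$$

Now add a constant $u_z$ for which one circuit shifts $z$ by an irrational fraction of its period. The front $\Gamma\times\mathbb T$ has $\mu_->0$, and every generator is dense in it. Alternative (iii) of Proposition 3 therefore occurs.

## VII. Conclusions

The BIM description of frozen fronts survives in three dimensions, provided closed orbits and recurrent sets are admitted alongside fixed points. The reason is that the generators, although they live in a five-dimensional phase space, obey the topology of a flow on a surface. For almost every burning speed, stable fronts are also locally finite in number, exponentially attracting, and robust to small changes of the flow.

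Several questions remain. We have not shown that cycles and quasiminimal sets can be removed by a generic perturbation. For time-periodic three-dimensional flows, only Proposition 1 applies. Curved or no-slip walls and curvature-dependent burning speeds also lie outside the present analysis.

## Appendix A: Geometry of invariant fronts

Constants depend only on the flow and on a compact interval of positive speeds. The statements below hold from any starting phase of the flow.

**Lemma 1.** *Let $v\ge0$ and $\mathbf r'\in P_v(\mathbf r)$. If $|\boldsymbol\xi|,|\boldsymbol\xi'|\le\delta/(2+M)$, then $\mathbf r'+\boldsymbol\xi'\in P_{v+\delta}(\mathbf r+\boldsymbol\xi)$.*

*Proof.* Add $(1-t)\boldsymbol\xi+t\boldsymbol\xi'$ to the path. Its speed relative to the fluid increases by at most $\delta$. ∎

Near a front element there is a sharper statement, in which only the normal displacement matters to first order.

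**Lemma 2.** *There are $c_1,c_2>0$ with the following property. Let $\zeta=(\mathbf r,\hat{\mathbf n})$ and $f\zeta=(\mathbf r',\hat{\mathbf n}')$ at speed $v$, and let $\delta\ge0$. If*

$$e^{\ell(\zeta)}\hat{\mathbf n}'\cdot\boldsymbol\xi'-\hat{\mathbf n}\cdot\boldsymbol\xi\le c_1\delta-c_2\big(|\boldsymbol\xi|^2+|\boldsymbol\xi'|^2\big), \tag{A1}$$

*then $\mathbf r'+\boldsymbol\xi'\in P_{v+\delta}(\mathbf r+\boldsymbol\xi)$.*

*Proof.* Normalize $|\mathbf p(0)|=1$, and let $\Delta$ be the left side of Eq. (A1). Put $\boldsymbol\chi_0=(1-t)\boldsymbol\xi+t\boldsymbol\xi'$ and

$$\boldsymbol\chi=\boldsymbol\chi_0+\big[\hat{\mathbf n}\cdot\boldsymbol\xi+t\Delta-\mathbf p\cdot\boldsymbol\chi_0\big]\,\mathbf p/|\mathbf p|^2.$$

Then $\boldsymbol\chi$ runs from $\boldsymbol\xi$ to $\boldsymbol\xi'$, and $d(\mathbf p\cdot\boldsymbol\chi)/dt=\Delta$. Both $|\boldsymbol\chi|$ and $|\dot{\boldsymbol\chi}|$ are $O(|\boldsymbol\xi|+|\boldsymbol\xi'|)$.

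Displace the trajectory by $\boldsymbol\chi$. Its velocity relative to the fluid becomes $v\mathbf p/|\mathbf p|+\mathbf w$, where

$$\mathbf w=\dot{\boldsymbol\chi}-(\nabla\mathbf u)\boldsymbol\chi+O(|\boldsymbol\chi|^2),\qquad|\mathbf w|=O(|\boldsymbol\xi|+|\boldsymbol\xi'|).$$

By Eq. (2), $\mathbf p\cdot\mathbf w=\Delta+O(|\boldsymbol\chi|^2)$. The relative speed is therefore at most

$$v+\frac{\mathbf p\cdot\mathbf w}{|\mathbf p|}+\frac{|\mathbf w|^2}{2v}\le v+\frac{\Delta}{|\mathbf p|}+C\big(|\boldsymbol\xi|^2+|\boldsymbol\xi'|^2\big).$$

Since $e^{-M}\le|\mathbf p|\le e^M$, we may take $c_1=e^{-M}$ and $c_2=Ce^M$. ∎

Fix a small $\rho\le e^{-M}/2c_2$. The *inner* and *outer balls* of an element $(\mathbf r,\hat{\mathbf n})$ are the open balls of radius $\rho$ centered at $\mathbf r-\rho\hat{\mathbf n}$ and $\mathbf r+\rho\hat{\mathbf n}$. Lemma 2 with $\delta=0$ gives two facts:

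- The inner ball of $f\zeta$ lies in $P(\mathbf r)$.
- From each point of the outer ball of $\zeta$, a full neighborhood of $\mathbf r'$ can be reached in one period.

The next lemma uses incompressibility, through a volume-growth argument familiar from Ref. [18].

**Lemma 3.**

*(a) If $W$ is a nonempty bounded set, open or closed, then $\operatorname{vol}P^{\pm1}(W)\ge\operatorname{vol}W+c$ for a constant $c>0$.*

*(b) Let $K\ne\emptyset,D$ be closed with $P(K)\subset K$. Then $\{x\le-L\}\subset K\subset\{x\le L\}$ for some $L$. The extent of $\partial K$ in $x$ is bounded by a constant.*

*(c) Let $K$ be an invariant domain, and let $K'$ be closed with $P(K')\subset K'$. If $\partial K\subset K'$, then $K\subset K'$.*

*Proof.* Let $\phi$ be the period map of the fluid and $r_0=v_0/(2+M)$. By Lemma 1, $P^{\pm1}(W)$ contains the open $r_0$-neighborhood of $\phi^{\pm1}(W)$. The map $\phi$ preserves volume, and the neighborhood adds a cap of fixed volume beyond the largest value of $x$. This proves (a).

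For (b), note that $\phi K\subset K$ and that $\phi$ moves points by at most $B$. Comparing volumes in long slabs gives $\operatorname{vol}(K\setminus\phi K)\le C$. A point of $\partial K$ lies at distance between $r_0$ and $B$ from $\phi K$. Within distance $B$ of it there is therefore a ball of radius $r_0/2$ contained in $K\setminus\phi K$. Hence $\partial K$ meets a bounded number of unit slabs.

By (a), neither $K$ nor its complement is bounded, so $K$ contains exactly one end of $D$. The positive volume of $K\setminus\phi K$ is the net flux toward that end, which must therefore be $x=-\infty$.

Suppose that a slab $|x-x_0|\le B$ misses $\partial K$. If the slab lies in $K$, then $K\cup\{x\ge x_0\}$ is forward invariant and contains both ends, so it equals $D$. If the slab misses $K$, then $K\cap\{x\ge x_0\}$ is bounded and forward invariant, so it is empty. In either case the front lies on one side of the slab. The front thus has no long gaps, and its extent is bounded.

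For (c), the set $W=K\setminus K'$ is open, and it is bounded by (b). If $\mathbf r\in W$, the connected set $P^{-1}(\mathbf r)$ meets $K$ and misses $K'\supset\partial K$. It therefore lies in $W$. Thus $P^{-1}(W)\subset W$, and $W$ is empty by (a). ∎

**Lemma 4.** *Let $K$ be an invariant domain. Every point of $\partial K_t$ is the endpoint of a generator, and the inner ball of every generator element lies in $K_t$. If the generator continues for one more period, its outer ball misses $K_t$. Any two such continuing elements on $\partial K_t$ satisfy*

$$|\hat{\mathbf n}-\hat{\mathbf n}'|\le|\mathbf r-\mathbf r'|/\rho. \tag{A2}$$

*Proof.* A point of $\partial K_t$ is the end of an admissible path from $K_{t-n}$. Interior points remain interior under a fixed control, so this path stays on the front. It also ends on the boundary of the set reachable from its starting point. By the Pontryagin maximum principle [19], such a path solves Eq. (2). Letting $n\to\infty$ along a subsequence gives a generator (cf. Ref. [9]).

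The statements about the balls follow from the two facts after Lemma 2.

The outer ball of each element is disjoint from the inner ball of the other, so

$$\big|\pm(\mathbf r-\mathbf r')+\rho(\hat{\mathbf n}+\hat{\mathbf n}')\big|\ge2\rho.$$

Square these two inequalities, add them, and use $|\hat{\mathbf n}+\hat{\mathbf n}'|^2=4-|\hat{\mathbf n}-\hat{\mathbf n}'|^2$. This gives Eq. (A2), the analog of Mather's graph property [13]. ∎

## Appendix B: Stability of frozen domains

We use one standard fact throughout. Any limit of the empirical measures of increasingly long orbit segments over $F$ is an invariant measure on $\mathcal A$. The average of $\ell$ along such segments therefore has lower limit at least $\mu_-$.

**Lemma 5.** *Let $m$ be ergodic on $\mathcal A$. If $\bar\mu(m)<0$, then $K$ is not frozen. If $\bar\mu(m)\ge0$, then for every $\eta>0$,*

$$\liminf_{n\to\infty}n^{-1}\ln d_H(P^nK^\eta,K)\ge-\bar\mu(m).$$

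*Proof.* Take an orbit $\zeta_k$ in $\mathcal A$ along which the averages of $\ell$ converge to $\bar\mu(m)$. For $0<\sigma<1$ and small $h_0>0$, put $h_{k+1}=h_ke^{-\ell(\zeta_k)-\sigma}$.

With $\boldsymbol\xi=h_k\hat{\mathbf n}_k$ and $\boldsymbol\xi'=h_{k+1}\hat{\mathbf n}_{k+1}$, the left side of Eq. (A1) is at most $-\sigma h_k/2$. Equation (A1) therefore holds with $\delta=0$ as long as $h_k\le\sigma/C$. Up to and including the first violation of this bound, $\mathbf r_k+h_k\hat{\mathbf n}_k$ lies in $P^k(K^{h_0})$. For large $C$, the outer ball shows that this point is at distance $h_k$ from $K$.

If $\bar\mu<0$, take $\sigma<|\bar\mu|$. Then $h_k$ exceeds $\sigma/C$ eventually, however small $h_0$ is. If $\bar\mu\ge0$, the bound is never violated when $h_0$ is small, and $k^{-1}\ln h_k\to-\bar\mu-\sigma$. Now let $\sigma\to0$. ∎

**Lemma 6.** *If $0<\sigma<\mu_-$, then Eq. (5) holds for some $N$ and $\eta$. In particular, $K$ is frozen.*

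*Proof.* Choose $N$ so that $\sum_{k<N}\ell(\zeta_k)>\sigma N$ whenever $\mathbf r_0,\dots,\mathbf r_{N-1}\in F$. For closed $S$ with $d_H(S,K)\le\eta$, define

$$G(\mathbf r)=\min\{\operatorname{dist}(\mathbf r',S):\mathbf r'\in P^{-N}(\mathbf r)\}.$$

This function is continuous and vanishes exactly on $P^N(S)$. We show that, for small $\eta$, it has a direction of descent with slope greater than $e^{\sigma N}$ wherever $0<G\le2\eta$.

Take a minimizing path from $\mathbf r_0$ to $\mathbf r$, and a point $\mathbf s\in S$ nearest to $\mathbf r_0$. Solve the $\mathbf p$ equation along the path with $\mathbf p(0)=(\mathbf r_0-\mathbf s)/|\mathbf r_0-\mathbf s|$. Varying the endpoint and the control changes $|\mathbf r_0-\mathbf s|$, to first order, by

$$\mathbf p(N)\cdot\delta\mathbf r-v_0\int_0^N\mathbf p\cdot\delta\mathbf a\,dt.$$

Minimality forces $\mathbf a=\mathbf p/|\mathbf p|$, so the path solves Eq. (2). Moving $\mathbf r$ along $-\hat{\mathbf n}_N$ then lowers $G$ at a rate of at least $|\mathbf p(N)|=\exp\sum_{k<N}\ell(\zeta_k)$.

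For $k<N$, the point $\mathbf r_k$ lies within $C_N\eta$ of $K$, and $d_H(P^kS,K)\le C_N\eta$. The outer ball of $\zeta_k$ misses $P^k(S)$, since otherwise $\mathbf r$ would lie in $P^N(S)$. Hence $\mathbf r_k+2C_N\eta\,\hat{\mathbf n}_k\notin K$ for small $\eta$. Each $\mathbf r_k$ is therefore within $2C_N\eta$ of $F$. By compactness, the sum of the $\ell(\zeta_k)$ exceeds $\sigma N$ when $\eta$ is small, which proves the slope estimate.

Now suppose that $G(\mathbf r)\le2\eta$, and minimize $G(\mathbf r')+e^{\sigma N}|\mathbf r'-\mathbf r|$ over $\mathbf r'$. The slope estimate forces $G=0$ at the minimizer. Thus

$$\operatorname{dist}(\mathbf r,P^NS)\le e^{-\sigma N}G(\mathbf r).$$

Every $\mathbf r\in P^N(S')$ has $G(\mathbf r)\le d_H(S,S')\le2\eta$. Exchanging $S$ and $S'$ gives Eq. (5). Since $P$ is Lipschitz, $K$ is frozen. ∎

**Lemma 7.** *There are constants $\eta_0,C>0$ with the following property. If $K$ and $K'$ are invariant domains at the same speed, with $d_H(K,K')\le\eta\le\eta_0$ and $\mu_-(K)>C\eta$, then $K\subset K'$.*

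*Proof.* Let $\zeta_k$, $k\le0$, be a generator of $K$. Define its lead over $K'$ by

$$h_k=\min\{h\ge0:\mathbf r_k-h\hat{\mathbf n}_k\in K'\}.$$

Apply Lemma 2, starting from a point of $K'$ within $\eta$ of $\mathbf r_{k-1}$. For small $\eta$ this gives $h_k\le2e^M\eta$.

Apply it again with $\boldsymbol\xi=-h_k\hat{\mathbf n}_k$ and $\boldsymbol\xi'=-(1+C\eta)e^{-\ell(\zeta_k)}h_k\hat{\mathbf n}_{k+1}$. The left side of Eq. (A1) is $-C\eta h_k$. This dominates the quadratic term when $C$ is large and $C\eta_0\le1$. Therefore $h_{k+1}\le e^{C\eta-\ell(\zeta_k)}h_k$, and

$$h_0\le2e^M\eta\,\exp\Big(C\eta n-\sum_{k=-n}^{-1}\ell(\zeta_k)\Big)\to0\quad\text{as }n\to\infty.$$

Hence $\partial K\subset K'$, and Lemma 3(c) completes the proof. ∎

## Appendix C: Exceptional burning speeds

Define the *return speed*

$$V(\mathbf r)=\inf\{v>0:\mathbf r\in P_v^n(\mathbf r)\text{ for some }n\ge1\}.$$

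Translating closed paths shows that $V$ is Lipschitz with constant $M$. On the front of an invariant domain at speed $v$, we have $V\ge v$. Otherwise Lemma 1 would make the point interior.

**Lemma 8.** *Let $m$ be ergodic on the skeleton of an invariant domain at speed $v$, with $|\bar\mu(m)|\le\epsilon\le1$. Then its support contains an element $\zeta=(\mathbf r,\hat{\mathbf n})$ with $\ell(f^{-1}\zeta)\le\bar\mu(m)\le\ell(\zeta)$ and*

$$V(\mathbf r+\boldsymbol\xi)\le v+C\big(\epsilon|\boldsymbol\xi|+|\boldsymbol\xi|^2\big),\qquad|\boldsymbol\xi|\le1. \tag{C1}$$

*In a steady flow, Eq. (C1) holds at every point of the trajectory of $\zeta$ with $0\le t\le1$.*

*Proof.* Take a recurrent orbit $\zeta_k$ in the support along which the averages of $\ell$ converge to $\bar\mu(m)$. Given small $\eta>0$, choose $N$ so that $\zeta_N$ is within $\eta$ of $\zeta_0$ and $\bar\ell=N^{-1}\sum_{k<N}\ell(\zeta_k)$ is within $\eta$ of $\bar\mu(m)$. Put

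$$W_k=\exp\sum_{i<k}\big[\ell(\zeta_i)-\bar\ell\,\big],$$

so that $W_N=W_0$. Let $j<N$ minimize $W_k$, and set $w_k=W_j/W_k\le1$.

Given $\boldsymbol\xi$, let $h=\hat{\mathbf n}_j\cdot\boldsymbol\xi$. Put $\boldsymbol\xi_j=\boldsymbol\xi$, and $\boldsymbol\xi_k=hw_k\hat{\mathbf n}_k$ for the other $k<N$. Choose $\boldsymbol\xi_N$ within $\eta$ of $\boldsymbol\xi_0$ so that $\mathbf r_N+\boldsymbol\xi_N=\mathbf r_0+\boldsymbol\xi_0$.

At step $k$, the left side of Eq. (A1) equals $hw_k(e^{\bar\ell}-1)+O(\eta)$. Every step is therefore possible with

$$\delta=C\big(\epsilon|\boldsymbol\xi|+|\boldsymbol\xi|^2+\eta\big),$$

where $C$ does not depend on $N$. The steps form a closed path through $\mathbf r_j+\boldsymbol\xi$.

Minimality of $W_j$ also gives $\ell(\zeta_{j-1})\le\bar\ell\le\ell(\zeta_j)$, with indices taken modulo $N$. Let $\eta\to0$, and take for $\zeta$ a limit point of the elements $\zeta_j$.

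In a steady flow, repeat the construction with the orbit shifted by time $t$ and the same $j$. Multiply each $W_k$ by the growth factor of $|\mathbf p|$ along the trajectory of $\zeta_k$ over time $t$. The recursion for the weights is preserved, $w_k\le e^{2M}$, and $W_N/W_0=1+O(\eta)$. The same estimate follows. ∎

The next lemma is a form of the borderline Sard theorem of Bates [20].

**Lemma 9.** *Let $Z$ be a closed planar set, and suppose that $|V(\mathbf r)-V(\mathbf r')|\le C|\mathbf r-\mathbf r'|^2$ for all $\mathbf r,\mathbf r'\in Z$ at distance at most one. Then $V(Z)$ has measure zero.*

*Proof.* The part of $Z$ in a small square has an image of length at most $2C$ times the area of the square. Null subsets of $Z$ therefore have null images, and it suffices to treat the density points in a unit square.

Fix an integer $k$. Each density point $\mathbf r$ has a radius $\delta(\mathbf r)>0$ with the following property. If $\mathbf r'\in Z$ and $s=|\mathbf r-\mathbf r'|<\delta(\mathbf r)$, the points dividing the segment into $k$ equal parts lie within $s/k$ of $Z$. Chaining through the nearby points of $Z$ gives $|V(\mathbf r)-V(\mathbf r')|\le9Cs^2/k$.

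Covering by a fine grid, we find that the points with $\delta(\mathbf r)>1/i$ have an image of outer measure at most $18C/k$. These sets increase with $i$ to all the density points. Let $i\to\infty$ and then $k\to\infty$. ∎

We now define the exceptional set. A speed $v>0$ belongs to $E_L$ if there are invariant domains at speeds $v_i\to v$, with fronts in $|x|\le L$, whose skeletons carry ergodic measures $m_i$ with $\bar\mu(m_i)\to0$. Put $E=\bigcup_{L\in\mathbb N}E_L$. Outside $E$, the bound on $|\bar\mu|$ used in Sec. III holds by definition.

**Lemma 10.** *For time-periodic two-dimensional flows and for steady three-dimensional flows, $E$ has measure zero.*

*Proof.* Restrict to a compact interval of speeds, and let $v\in E_L$. Passing to the limit in Lemma 8 gives an element $\zeta=(\mathbf r,\hat{\mathbf n})$ with $\ell(f^{-1}\zeta)\le0\le\ell(\zeta)$. It satisfies $V(\mathbf r)\ge v$ and $V(\mathbf r+\boldsymbol\xi)\le v+C|\boldsymbol\xi|^2$. Hence $V(\mathbf r)=v$, and $\mathbf r$ belongs to the closed set

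$$Z=\{\mathbf r:V(\mathbf r+\boldsymbol\xi)\le V(\mathbf r)+C|\boldsymbol\xi|^2\text{ for all }|\boldsymbol\xi|\le1\}.$$

On $Z$, the function $V$ satisfies the inequality of Lemma 9. This settles $d=2$.

In a steady three-dimensional flow, the whole trajectory of $\zeta$ for $0\le t\le1$ lies in $Z$, with $V=v$ along it. If its position moves, it crosses one of the countably many planes on which a coordinate is rational. Lemma 9 applies on each of these planes.

If its position does not move, then $\zeta$ is a BFP with $\mathbf u=-v\hat{\mathbf n}$. The two inequalities for $\ell$ give $\mu=0$, and Eq. (2) then gives $(\nabla\mathbf u)^T\mathbf u=0$. Thus $v^2$ is a critical value of the $C^3$ function $|\mathbf u|^2$. These values have measure zero by Sard's theorem. ∎

## Appendix D: Ordering along a planar front

The idea that surviving elements cannot exchange order is due to Ref. [6]. Some care is needed, because a time-periodic front may pinch off pockets of unburned fluid.

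**Lemma 11.** *In a planar channel, at any burning speed, every generator of an invariant domain converges under backward iteration to a fixed point of $f$.*

*Proof.* Choose $L$ so that all the fronts $\partial K_t$ lie in $|x|<L$. By Lemma 3(a), there is an integer $T$ such that the image or preimage of a ball over $T$ periods has larger volume than this slab. Call an element on $\partial K_t$ *lasting* if its generator continues until time $t+T+1$.

Lift $D$ to the plane. A *crosscut* of a lasting element is a polygonal path from $x=-\infty$ to $x=+\infty$, horizontal outside a bounded set, that meets $\partial K_t$ only at the position of the element.

*Crosscuts exist.* Evolve the inner ball at time $t-T$ forward to time $t$. The result is an open connected subset of $K_t$, and by its volume it reaches $x<-L$. It meets the inner ball at time $t$, since that ball is reachable from a boundary point of the earlier one. In the same way, the preimage of the outer ball at time $t+T$ connects the outer ball at time $t$ to $x>L$, outside $K_t$. Join the two halves along the normal.

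Compact subsets of these image and preimage sets remain on their own sides of the front under small changes of $t$. After a small change inside the two balls, the same crosscut therefore serves for all nearby lasting elements at nearby times.

*Crosscuts define an order.* For lasting elements at distinct positions $\mathbf r,\mathbf r'$, write $\mathbf r'\succ\mathbf r$ if $\mathbf r'$ lies above a crosscut of $\mathbf r$. This means that the upward ray from $\mathbf r'$ has even intersection number with the crosscut.

The choice of crosscut does not matter. Two choices differ by a closed curve on the burned side and a closed curve on the unburned side. Neither winds around $\mathbf r'$, because one half of the crosscut of $\mathbf r'$ joins it to infinity while avoiding that curve.

Any finite set of lasting elements has disjoint simple crosscuts. Indeed, when a new half-path is about to meet an earlier crosscut, let it run alongside that crosscut to infinity. Disjoint simple crosscuts are linearly ordered, so $\succ$ is a total order. By the persistence just shown, it is unchanged by small motions of the two elements.

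*Generators converge.* Discard the last $T+1$ periods of a generator $\mathbf r(t)$, so that all its elements are lasting. An element on a wall equals its mirror image by Eq. (A2), and hence stays on the wall. The generator is therefore bounded in the plane.

Both $\mathbf r(t)$ and $\mathbf r(t-1)$ lie on $\partial K_t$. If they ever coincide, Eq. (A2) shows that the generator has period one. Otherwise their order is constant in $t$, and the sequence $\mathbf r_{-k}$ is monotone.

The limit points of $\zeta_{-k}$ lie in the skeleton, so they are lasting. Two distinct limit points would have distinct positions, by Eq. (A2). The order between terms near one and terms near the other would then not depend on which came first in the sequence. This contradicts monotonicity. Hence $\zeta_{-k}$ converges, and its limit is fixed by $f$. ∎
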